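\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\E}{\operatorname{\bf E}}

\title{On the minimal $p$-capacity of convex sets with given surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of minimizing the $p$-capacity among convex sets in $\R^n$ with given surface area. In the plane the minimizer is a segment, and for $n=3$, $p=2$ P\'olya and Szeg\H{o} conjectured that it is a flat disk. We show that the extension of this statement to general $n$ and $p$ is false in every dimension $n\geq 9$: there is $p_0<9$ such that the ball has smaller $p$-capacity than the disk whenever $p_0<p<n$. The same holds for each $p>2$ in all large dimensions, and the factor by which the disk misses the minimum is unbounded. We also improve Xiao's general lower bound for all $n\geq3$ and $1<p<n$. For the Newtonian capacity, the limit of the constant as $n\to\infty$ rises from $1/2$ to at least $2/\pi$.
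\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Estimating the capacity of a body by elementary geometric quantities is one of the oldest themes of isoperimetry. When the volume is prescribed, symmetrization shows that the ball has the least capacity. When the surface area is prescribed, the problem needs a restriction such as convexity, and the expected answer is quite different. P\'olya and Szeg\H{o} \cite{PS} conjectured that among convex sets in $\R^3$ with given surface area, the flat disk has the least electrostatic capacity.

The problem makes sense for the $p$-capacity in $\R^n$ for all $1<p<n$, and it was studied in this generality by Xiao \cite{Xiao}. The planar case has just been solved in \cite{segment}: the minimizer is the segment, which is the flat disk of the plane. The question addressed here is whether the flat disk is also the minimizer of the $p$-capacity in higher dimensions. We answer it in the negative.

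Most earlier work concerns the case $n=3$, $p=2$. Crasta, Fragal\`a and Gazzola \cite{CFG} prove that a minimizer exists. Bucur, Fragal\`a and Lamboley \cite{BFL} show that its boundary has no smooth part of positive Gauss curvature. A proof of the conjecture in this case has been announced in \cite{LXZZZ}; we do not use it. For general $n$ and $p$, Jin \cite{Jin} obtains lower bounds under curvature pinching, and the best bound for arbitrary convex sets that we know of is Xiao's inequality \eqref{eq:xiao} below. We have not found any counterexample to the optimality of the disk in the literature.

\subsection{Preliminaries and summary of the approach}

Throughout, $n\geq 3$ and $1<p<n$. We write $B$ for the closed unit ball of $\R^n$, $\omega=n|B|$ for the area of $\Sph$, and
\[
m=p-1,\qquad \eps=\frac1{p-1},\qquad p'=1+\eps,\qquad \beta=\frac{n-p}{p-1}.
\]
The $p$-capacity of a compact set $K\subset\R^n$ is
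\[
\capp(K)=\inf\Big\{\int_{\R^n}|\nabla\varphi|^p\,dx\colon \varphi\in C_c^\infty(\R^n),\ \varphi\geq1\text{ on }K\Big\}.
\]
It is homogeneous of degree $n-p$, it is continuous along decreasing sequences of compact sets, and $\capp(B)=\omega\beta^{m}$; see \cite{Mazya}.

For a compact convex set $K$ we denote by $S(K)$ its surface area. If $K$ lies in a hyperplane, both sides are counted, so that $S$ is continuous in the Hausdorff metric. When $S(K)>0$ we define the scale invariant ratio
\[
\Q_p(K)=\frac{\capp(K)}{\omega\beta^m}\Big(\frac{S(K)}{\omega}\Big)^{-\frac{n-p}{n-1}},
\qquad\text{and put}\qquad \gamma_{n,p}=\inf_K\Q_p(K).
\]
Thus $\Q_p(B)=1$, and $\Q_p(K)>1$ means that $K$ has larger capacity than the ball with the same surface area. Xiao's inequality \cite[Theorem 2.1]{Xiao} reads
\begin{equation}\label{eq:xiao}
\gamma_{n,p}\geq\Big(1+\frac\beta n\Big)^{-m}=\Big(\frac{n(p-1)}{p(n-1)}\Big)^{p-1}.
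\end{equation}
The flat disk is $D_n=\{(x',0)\in\R^{n-1}\times\R\colon |x'|\leq1\}$, and the question is whether
\begin{equation}\label{eq:question}
\gamma_{n,p}=\Q_p(D_n).
\end{equation}

To refute \eqref{eq:question} it is enough to show that $\Q_p(D_n)>1$. For $p\neq2$ we have no formula for the capacity of the disk, and test functions bound it from the wrong side. We therefore argue by duality. A family of disjoint curves joining a set to infinity gives a lower bound for its capacity. We label the curves by their directions at infinity, so that the estimate splits into one-dimensional problems indexed by the fixed sphere $\Sph$. The steps are as follows.
\begin{enumerate}
\item State the lower bound given by a family of curves (Section \ref{sec:flux}).
\item Apply it to the rays issuing from the rim of the disk, and deduce that \eqref{eq:question} fails whenever $p_0<p<n$, for some $p_0<9$ (Theorem \ref{thm:rays}).
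\item Apply it to confocal hyperbolas, and deduce that \eqref{eq:question} fails for each $p>2$ when $n$ is large (Theorem \ref{thm:hyperbolas}).
\item Improve \eqref{eq:xiao}, and deduce that in high dimensions the ball is within a factor $2$ of the minimum (Theorem \ref{thm:lower}).
\end{enumerate}

The main contribution lies in steps 2 and 3. The inequality in step 1 is classical. It is Thomson's principle as used in \cite{PS}, or the usual estimate for the modulus of a curve family \cite{Fuglede}. For smooth convex bodies, lower bounds in terms of the principal curvatures, akin to our estimate along rays, appear in \cite{Jin}. Step 4 follows the level set method of \cite{PS,Mazya,Xiao}, to which we add the capillary isoperimetric inequality of Fusco, Julin, Morini and Pratelli \cite{FJMP}.

Let us also say what is not done. We do not decide \eqref{eq:question} for $p\leq2$, which includes the original conjecture. We do not identify the minimizers, and we do not claim that $9$ is the first dimension in which \eqref{eq:question} fails for some $p$.

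\section{The flux inequality for compact sets}\label{sec:flux}

This section collects the general lower bound and two estimates for special functions. Their proofs are elementary and are postponed to the appendix.

\begin{lemma}\label{lem:flux}
Let $K\subset\R^n$ be compact and $\Theta\subseteq\Sph$ be open. Let $\Phi\colon[0,\infty)\times\Theta\to\R^n$ be continuous, and smooth and injective on $(0,\infty)\times\Theta$, where its Jacobian $W$ with respect to $dt\,d\theta$ is positive. Assume that $\Phi(0,\theta)\in K$ and $|\Phi(t,\theta)|\to\infty$ as $t\to\infty$, for every $\theta\in\Theta$. Then
\[
\capp(K)\geq\int_\Theta\Res(\theta)^{-m}\,d\theta,\qquad\text{where}\quad
\Res(\theta)=\int_0^\infty|\partial_t\Phi|^{1+\eps}\,W^{-\eps}\,dt.
\]
\end{lemma}

We write $\psi=\Gamma'/\Gamma$, denote by $\zeta$ the Riemann zeta function, and put
\[
g(x)=\log\frac{\Gamma((x+1)/2)}{\Gamma(x/2)},\qquad \ell(x)=g(x+1)+\tfrac12\log\pi,\qquad x>0.
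\]
The formula for the volume of a ball gives
\begin{equation}\label{eq:area}
\frac{S(D_n)}{\omega}=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}=e^{-\ell(n-1)}\sim\sqrt{\frac2{\pi n}}\quad\text{as }n\to\infty.
\end{equation}

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[\rm (i)]
\item The function $g$ is increasing and strictly concave, and
\[
g'(x)=\sum_{j\geq0}\frac{(-1)^j}{x+j},\qquad g'(x)+g'(x+1)=\frac1x.
\]
\item The function $A(x)=\ell(x)-xg'(x+1)$ is increasing, and
\[
A(x)\geq\tfrac12\log(\pi x/2)-\tfrac12.
\]
\item For $0<\eps<1\leq y$,
\[
y^2\Big(\frac{\psi(y)-\psi(y-\eps)}{\eps}-\frac1y\Big)\leq\sum_{j\geq2}\zeta(j)\eps^{j-2}-1.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:elliptic}
For $m>1$,
\[
\mathcal E(m):=\int_0^{\pi/2}\sqrt{\cos^2\alpha+m^{-1}\sin^2\alpha}\;d\alpha<m^{\frac1{2(m-1)}}.
\]
\end{lemma}

\section{The capacity--area ratio for the disk}\label{sec:disk}

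In this section $p>2$, that is, $m>1$ and $\eps<1$. A point of $\Sph$ is written as $\theta=(\theta',z)\in\R^{n-1}\times\R$. Under the uniform distribution on the sphere, $z^2$ has the beta distribution with parameters $1/2$ and $(n-1)/2$.

\subsection{Rays from the rim}

The first family ignores the two faces of the disk and uses only the outer normals along its rim.

\begin{proposition}\label{prop:rays}
For $2<p<n$ we have $\log\Q_p(D_n)\geq F(n-1)$, where
\[
F(x)=g(x)-g(m)-m\log\frac{\Gamma(1-1/m)\,\Gamma(x/m)}{\Gamma((x-1)/m)}+\Big(1-\frac mx\Big)\ell(x).
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be the sphere without its two poles, put $\sigma=|\theta'|$, and define
\[
\Phi(t,\theta)=(\theta'/\sigma,0)+t\theta.
\]
This is a diffeomorphism from $(0,\infty)\times\Theta$ onto $\{|x'|>1\}$, with $|\partial_t\Phi|=1$. Write $\theta=(e\sin\vartheta,\cos\vartheta)$ with $e\in\mathbb S^{n-2}$, so that $\sigma=\sin\vartheta$. Then
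\[
dx=(1+t\sigma)^{n-2}\,t\,dt\,d\vartheta\,de,\qquad d\theta=\sigma^{n-2}\,d\vartheta\,de,
\]
and hence $W=t(t+1/\sigma)^{n-2}$. Since $\beta+1=(n-1)\eps$, Euler's beta integral gives
\[
\Res(\theta)=\int_0^\infty t^{-\eps}(t+1/\sigma)^{-(n-2)\eps}\,dt
=\frac{\sigma^\beta}{\beta}\,\frac{\Gamma(1-\eps)\,\Gamma((n-1)\eps)}{\Gamma((n-2)\eps)}.
\]
Moreover $\beta m=n-p$ and $\sigma^2=1-z^2$, so that
\[
\frac1\omega\int_{\Sph}\sigma^{-\beta m}\,d\theta
=\frac{\Gamma(m/2)\,\Gamma(n/2)}{\Gamma((m+1)/2)\,\Gamma((n-1)/2)}=e^{g(n-1)-g(m)}.
\]
The claim now follows from Lemma \ref{lem:flux}, formula \eqref{eq:area} and the identity $(n-p)/(n-1)=1-m/(n-1)$.
\end{proof}

The next theorem replaces $F$ by a quantity that does not involve the dimension. For $m>1$ put
\[
\Delta(m)=A(m)+1-\sum_{j\geq2}\zeta(j)m^{2-j}.
\]

\begin{theorem}\label{thm:rays}
For $2<p<n$,
\begin{equation}\label{eq:rays}
\log\Q_p(D_n)\geq\frac{n-p}{n-1}\,\Delta(p-1).
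\end{equation}
Consequently, there is $p_0<9$ such that $\Q_p(D_n)>1$ whenever $p_0<p<n$. Furthermore,
\begin{equation}\label{eq:sqrt}
\Q_p(D_n)\geq\Big(\frac{\sqrt{p-1}}3\Big)^{\frac{n-p}{n-1}}\qquad\text{for }9\leq p<n.
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1.} We have $F(m)=0$. Let $x\geq m$ and $y=x/m$. Since $\ell'(x)=g'(x+1)$, Lemma \ref{lem:gamma}(i) gives
\begin{align*}
F'(x)&=g'(x)-\big(\psi(y)-\psi(y-\eps)\big)+\frac m{x^2}\ell(x)+\Big(1-\frac mx\Big)g'(x+1)\\
&=\frac1x-\big(\psi(y)-\psi(y-\eps)\big)+\frac m{x^2}A(x).
\end{align*}
We multiply by $x^2/m=y^2/\eps$ and use parts (ii) and (iii) of the same lemma:
\[
\frac{x^2}{m}F'(x)=A(x)-y^2\Big(\frac{\psi(y)-\psi(y-\eps)}\eps-\frac1y\Big)\geq\Delta(m).
\]
Integration over $[m,n-1]$ yields $F(n-1)\geq(1-m/(n-1))\Delta(m)$. Together with Proposition \ref{prop:rays}, this proves \eqref{eq:rays}.

\smallskip\noindent
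\textit{Step 2.} The function $\Delta$ is continuous and increasing. To estimate $\Delta(8)$, note that
\begin{align*}
\ell(8)&=\log\frac{128}{35}>1.2966,\\
8g'(9)&=8\Big(\log2-\frac{533}{840}\Big)<0.4690,\\
\sum_{j\geq2}\zeta(j)8^{2-j}&\leq\zeta(2)+\frac{\zeta(3)}8+\frac{\zeta(4)}{56}<1.8146.
\end{align*}
Hence $\Delta(8)>0.013$. By continuity, $\Delta(p_0-1)>0$ for some $p_0\in(2,9)$, and the second claim follows from \eqref{eq:rays}.

\smallskip\noindent
\textit{Step 3.} For $m\geq8$, Lemma \ref{lem:gamma}(ii) and the last bound above give
\[
e^{\Delta(m)}\geq e^{-1.3146}\sqrt{\pi m/2}>\sqrt m/3,
\]
which proves \eqref{eq:sqrt}.
\end{proof}

\subsection{Confocal hyperbolas}

The estimate along rays degenerates as $p$ decreases to $2$. To reach all exponents $p>2$ we use instead the lines of force of the charged disk.

\begin{theorem}\label{thm:hyperbolas}
For every fixed $p>2$,
\[
\liminf_{n\to\infty}\Q_p(D_n)\geq\sqrt m\;\mathcal E(m)^{1-m}>1.
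\]
\end{theorem}

\begin{proof}
\textit{Step 1.} Let $\Theta=\Sph$ and $\Phi(t,\theta)=M_t\theta$, where
\[
M_t=\operatorname{diag}(\cosh t,\dots,\cosh t,\sinh t).
\]
The spheroids $M_t\Sph$, $t>0$, are disjoint, and $\Phi(0,\theta)\in D_n$. We have
\[
V^2:=|\partial_t\Phi|^2=\sinh^2t+z^2,\qquad
W=(\det M_t)\;\theta\cdot M_t^{-1}\dot M_t\theta=V^2\cosh^{n-2}t.
\]
Since $V^2\leq(\tanh^2t+z^2)\cosh^2t$, it follows that
\[
\Res(\theta)=\int_0^\infty V^{1-\eps}(\cosh t)^{-(n-2)\eps}\,dt
\leq\int_0^\infty(\tanh^2t+z^2)^{\frac{1-\eps}2}(\cosh t)^{-\beta}\,dt.
\]
Put
\[
I_\beta=\int_0^\infty(\cosh t)^{-\beta}\,dt=\frac{\sqrt\pi\,\Gamma(\beta/2)}{2\,\Gamma((\beta+1)/2)}.
\]
If $t$ has density $(\cosh t)^{-\beta}/I_\beta$, then $\xi=\tanh^2t$ has the beta distribution with parameters $1/2$ and $\beta/2$. Take $\theta$ uniform on $\Sph$ and independent of $\xi$. Lemma \ref{lem:flux} and two applications of Jensen's inequality give
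\begin{equation}\label{eq:hyp}
\frac{\capp(D_n)}{\omega\beta^m}\geq\big(\beta\E\Res(\theta)\big)^{-m}
\geq(\beta I_\beta)^{-m}\Big(\E\sqrt{\xi+z^2}\Big)^{1-m}.
\end{equation}

\smallskip\noindent
\textit{Step 2.} Let $n\to\infty$. Then $\beta/n\to1/m$ and $\beta I_\beta\sim\sqrt{\pi\beta/2}$. The pair $(\beta\xi,nz^2)$ converges in law to $(Z_1^2,Z_2^2)$, where $Z_1$ and $Z_2$ are independent standard Gaussian variables. Both components have mean at most $1$, so $\sqrt{\beta(\xi+z^2)}$ is uniformly integrable. Using polar coordinates, we obtain
\[
\sqrt\beta\;\E\sqrt{\xi+z^2}\longrightarrow\E\sqrt{Z_1^2+Z_2^2/m}=\sqrt{2/\pi}\;\mathcal E(m).
\]
The right-hand side of \eqref{eq:hyp} is therefore asymptotic to $(\pi\beta/2)^{-1/2}\mathcal E(m)^{1-m}$. By \eqref{eq:area},
\[
\big(S(D_n)/\omega\big)^{-\frac{n-p}{n-1}}\sim\sqrt{\pi n/2}.
\]
Multiplying these two relations proves the first inequality. The second one is Lemma \ref{lem:elliptic}.
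\end{proof}

For the minimization problem we obtain the following conclusion.

\begin{corollary}\label{cor:main}
Assume that $p_0<p<n$, or that $p>2$ and $n$ is large enough, depending on $p$. Then $\gamma_{n,p}<\Q_p(D_n)$, and every minimizer of $\Q_p$ has nonempty interior. In particular, \eqref{eq:question} fails for some $p$ in every dimension $n\geq9$. Moreover, $\Q_p(D_n)/\gamma_{n,p}$ is unbounded as $n$ and $p$ vary.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:rays} and \ref{thm:hyperbolas}, $\gamma_{n,p}\leq\Q_p(B)=1<\Q_p(D_n)$. Suppose that $K$ lies in the hyperplane $\{x_n=0\}$. The symmetric decreasing rearrangement of a nonnegative test function in the variables $x'$ does not increase its $p$-energy \cite{PS,BS}. Hence $\capp(K)$ is at least the capacity of the disk with the same area. Thus $\Q_p(K)\geq\Q_p(D_n)$, and $K$ is not a minimizer. The last assertion follows from \eqref{eq:sqrt} on taking $p=n/2$ and letting $n\to\infty$.
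\end{proof}

\begin{remark}
The strict inequality $p>2$ is needed in Theorem \ref{thm:hyperbolas}. For $p=2$ the capacitary potential of the disk is constant on the spheroids $M_t\Sph$, and $\operatorname{cap}_2(D_n)=\omega/I_{n-2}$. It follows that $\Q_2(D_n)\to1$ as $n\to\infty$.
\end{remark}

\subsection{An example in dimension ten}

For $p=n-1$ the reflection formula makes the bound of Proposition \ref{prop:rays} elementary. With $n=10$ and $p=9$ it becomes
\[
\Q_9(D_{10})\geq\frac{4096}{1225\,\pi}\Big(\frac{8\sin(\pi/8)}{\pi}\Big)^{8}\Big(\frac{315\,\pi}{256}\Big)^{1/9}>1.005.
\]
So the $9$-capacity of a flat disk in $\R^{10}$ exceeds that of the ball with the same surface area by more than half a percent.

\section{The lower bound for general convex sets}\label{sec:lower}

We now estimate how far below the ball a convex set can go. For $0\leq\lambda<1$ put
\[
B^\lambda=\{x\in B\colon x_n>\lambda\},\qquad b_n(\lambda)=\big(|B^\lambda|/|B|\big)^{1/n}.
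\]
We need the following result, in which $P$ denotes perimeter and $\partial^*$ the reduced boundary.

\begin{theorem}[Fusco, Julin, Morini and Pratelli {\cite[Theorem 1.1]{FJMP}}]\label{thm:FJMP}
Let $K\subset\R^n$ be closed and convex with nonempty interior, and let $0\leq\lambda<1$. Every bounded set $E\subset\R^n\setminus K$ of finite perimeter satisfies
\[
P(E;\R^n\setminus K)-\lambda\,\mathcal H^{n-1}(\partial^*E\cap K)\geq n|B^\lambda|^{1/n}|E|^{1-1/n}.
\]
\end{theorem}

The right-hand side is the value of the left-hand side for a spherical cap of volume $|E|$ that rests on a half-space with contact angle $\arccos\lambda$. For $v\geq0$ define
\[
\Sigma_n(v)=\max\Big\{v^{1-1/n},\ \sup_{0\leq\lambda<1}\big(\lambda+b_n(\lambda)v^{1-1/n}\big)\Big\}.
\]

\begin{theorem}\label{thm:lower}
For all $n\geq3$ and $1<p<n$,
\begin{equation}\label{eq:lower}
\gamma_{n,p}\geq\Big(\frac\beta n\int_0^\infty\Sigma_n(v)^{-p'}\,dv\Big)^{-m}>\Big(1+\frac\beta n\Big)^{-m}.
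\end{equation}
For every fixed $p>1$,
\begin{equation}\label{eq:limit}
\liminf_{n\to\infty}\gamma_{n,p}\geq\bigg(\frac{\Gamma((1+\eps)/2)}{\sqrt\pi\,\Gamma(1+\eps/2)}\bigg)^{m}>\frac12.
\end{equation}
In particular, $\liminf_{n\to\infty}\gamma_{n,2}\geq2/\pi$.
\end{theorem}

\begin{proof}
\textit{Step 1.} Approximating $K$ by $K+\delta B$ and rescaling, we may assume that $K$ has nonempty interior and $S(K)=\omega$. Let $\varphi\in C_c^\infty(\R^n)$ with $\varphi\geq1$ on $K$. For $0<t<1$ put
\[
L_t=\{\varphi>t\},\qquad v(t)=|L_t\setminus K|/|B|.
\]
For almost every $t$ the open set $L_t$ has smooth boundary, and it contains $K$. Apply Theorem \ref{thm:FJMP} to $E=L_t\setminus K$, which is in contact with all of $\partial K$, and apply the classical isoperimetric inequality to $L_t$. This gives
\[
P(L_t)\geq\omega\,\Sigma_n(v(t)).
\]
Put $a(t)=\int_{\{\varphi=t\}}|\nabla\varphi|^{p-1}\,d\mathcal H^{n-1}$. By the coarea formula,
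\[
\int_0^1a(t)\,dt\leq\int_{\R^n}|\nabla\varphi|^p\,dx,\qquad
\int_{\{\varphi=t\}}|\nabla\varphi|^{-1}\,d\mathcal H^{n-1}\leq-|B|\,v'(t)\quad\text{a.e.}
\]
H\"older's inequality on the level set yields $P(L_t)\leq a(t)^{1/p}(-|B|v'(t))^{1/p'}$. We divide by $P(L_t)$, integrate over $t$, and use H\"older's inequality once more. As $v$ is monotone, we find
\[
1\leq\Big(\int_{\R^n}|\nabla\varphi|^p\,dx\Big)^{1/p}\Big(\frac{|B|}{\omega^{p'}}\int_0^\infty\Sigma_n(v)^{-p'}\,dv\Big)^{1/p'}.
\]
Since $\omega=n|B|$, this is the first inequality in \eqref{eq:lower}.

\smallskip\noindent
\textit{Step 2.} Let $\Sigma_n^0(v)=\max\{1,v^{1-1/n}\}$. Letting $\lambda\uparrow1$ shows that $\Sigma_n\geq\Sigma_n^0$. A direct integration gives $\int_0^\infty(\Sigma_n^0)^{-p'}dv=1+n/\beta$. Therefore
\begin{equation}\label{eq:gain}
\frac\beta n\int_0^\infty\Sigma_n^{-p'}\,dv=1+\frac\beta n(1-G_n),\qquad
G_n=\int_0^\infty\big((\Sigma_n^0)^{-p'}-\Sigma_n^{-p'}\big)\,dv.
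\end{equation}
As $\lambda\uparrow1$, the quantity $b_n(\lambda)$ is of exact order $(1-\lambda)^{(n+1)/(2n)}$, and this exponent is less than $1$. Hence $\Sigma_n(v)>1$ for every $v>0$. It follows that $G_n>0$, which completes the proof of \eqref{eq:lower}.

\smallskip\noindent
\textit{Step 3.} Writing $|B^\lambda|$ as an integral over $x_n$, we see that $b_n(\lambda)\to\sqrt{1-\lambda^2}$ as $n\to\infty$. Consequently,
\[
\liminf_{n\to\infty}\Sigma_n(v)\geq\sup_{0\leq\lambda<1}\big(\lambda+v\sqrt{1-\lambda^2}\big)=\sqrt{1+v^2}.
\]
The integrand defining $G_n$ is nonnegative, and $\int_0^\infty\max\{1,v\}^{-p'}dv=p$. Fatou's lemma thus gives
\[
\liminf_{n\to\infty}G_n\geq p-\int_0^\infty(1+v^2)^{-p'/2}\,dv.
\]
Since $\beta/n\to\eps$, the upper limit of the left-hand side of \eqref{eq:gain} is at most
\[
\eps\int_0^\infty(1+v^2)^{-p'/2}\,dv=\frac{\sqrt\pi\,\Gamma(1+\eps/2)}{\Gamma((1+\eps)/2)}=e^{g(1+\eps)-g(1)}.
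\]
This proves the first inequality in \eqref{eq:limit}. By Lemma \ref{lem:gamma}(i),
\[
g(1+\eps)-g(1)<\eps g'(1)=\eps\log2,
\]
which proves the second. For $p=2$ the integral above equals $\pi/2$.
\end{proof}

\begin{remark}
The limit of Xiao's bound \eqref{eq:xiao} as $n\to\infty$ is $(1-1/p)^{p-1}$. It equals $1/2$ for $p=2$ and tends to $1/e$ as $p\to\infty$. By \eqref{eq:limit} and \eqref{eq:sqrt}, for fixed $p\geq9$ and large $n$ the ball is within a factor $2$ of the minimum, while the disk exceeds the minimum by a factor of order at least $\sqrt p$.
\end{remark}

\appendix
\section{Proofs of Lemma \ref{lem:flux}, Lemma \ref{lem:gamma} and Lemma \ref{lem:elliptic}}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Let $\varphi\in C_c^\infty(\R^n)$ with $\varphi\geq1$ on $K$, and fix $\theta\in\Theta$. The function $t\mapsto\varphi(\Phi(t,\theta))$ is at least $1$ at $t=0$ and vanishes for large $t$. By H\"older's inequality,
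\[
1\leq\int_0^\infty|\nabla\varphi(\Phi)|\,|\partial_t\Phi|\,dt
\leq\Big(\int_0^\infty|\nabla\varphi(\Phi)|^p\,W\,dt\Big)^{1/p}\Res(\theta)^{1/p'}.
\]
Hence $\int_0^\infty|\nabla\varphi(\Phi)|^pW\,dt\geq\Res(\theta)^{-m}$. Integrate over $\Theta$. Since $\Phi$ is injective, the left-hand side becomes at most $\int_{\R^n}|\nabla\varphi|^p\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
We use Gauss's formula
\begin{equation}\label{eq:gauss}
\psi(a)-\psi(b)=\int_0^\infty\frac{e^{-bt}-e^{-at}}{1-e^{-t}}\,dt,\qquad a,b>0.
\end{equation}
It gives $g'(x)=\int_0^\infty e^{-xt}(1+e^{-t})^{-1}dt$. Thus $g'>0$ and $g''<0$, and the series in (i) follows on expanding the integrand. The functional equation of $\Gamma$ gives $g(x)+g(x+1)=\log(x/2)$, and differentiation completes the proof of (i).

For (ii), note that $A'(x)=-xg''(x+1)>0$. Since $g$ increases and $g'$ decreases, the two identities just proved imply
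\[
g(x+1)\geq\tfrac12\log(x/2),\qquad g'(x+1)\leq\frac1{2x}.
\]
These give the lower bound for $A$.

For (iii), put
\[
\phi(t)=\frac{e^{\eps t}-1}{\eps t}\cdot\frac t{1-e^{-t}}-1,\qquad t>0.
\]
Both factors are positive, increasing and convex, and both tend to $1$ at $t=0$. Hence $\phi$ is convex with $\phi(0+)=0$, so that $y\,\phi(u/y)\leq\phi(u)$ for $y\geq1$. By \eqref{eq:gauss}, the left-hand side of (iii) equals
\[
y^2\int_0^\infty e^{-yt}\phi(t)\,dt=\int_0^\infty e^{-u}\,y\,\phi(u/y)\,du.
\]
It is therefore largest at $y=1$. There it equals $(\psi(1)-\psi(1-\eps))/\eps-1$, and
\[
\psi(1)-\psi(1-\eps)=\sum_{j\geq2}\zeta(j)\eps^{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
Put $x=1-1/m\in(0,1)$ and $c_j=4^{-j}\binom{2j}{j}$. Expanding the square root gives
\[
\mathcal E(m)=\frac\pi2-\sum_{j\geq1}a_jx^j,\qquad a_j=\frac{\pi c_j^2}{2(2j-1)}.
\]
The integral tends to $1$ as $x\uparrow1$, so $\sum_{j\geq1}a_j=\pi/2-1$ and
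\[
\mathcal E(m)=1+\sum_{j\geq1}a_j(1-x^j).
\]
On the other hand,
\[
L:=\frac{\log m}{2(m-1)}=-\frac{(1-x)\log(1-x)}{2x}=\sum_{j\geq1}d_j(1-x^j),\qquad d_j=\frac1{2j(j+1)}.
\]
Since $\sum_{j\geq1}d_j=1/2$, we have $L\geq(1-x)/2$. Wallis's inequality $c_j^2<1/(\pi j)$ shows that $a_j<d_j$ for $j\geq2$. Moreover,
\[
d_1-a_1=\frac14-\frac\pi8,\qquad \sum_{j\geq2}(d_j-a_j)=\frac54-\frac{3\pi}8.
\]
Using $e^L\geq1+L+L^2/2$, and $1-x^j\geq1-x^2$ for $j\geq2$, we obtain
\[
e^L-\mathcal E(m)\geq(1-x)\Big[\frac14-\frac\pi8+(1+x)\Big(\frac54-\frac{3\pi}8\Big)+\frac{1-x}8\Big].
\]
The bracket is affine in $x$. It equals $\frac{13}8-\frac\pi2>0$ at $x=0$ and $\frac78\big(\frac{22}7-\pi\big)>0$ at $x=1$. Hence $\mathcal E(m)<e^L$, as claimed.
\end{proof}

\end{document}
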